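\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Quasi-log structures on seminormal varieties]
{Quasi-log structures on seminormal varieties with log canonical normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathfrak G}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\dlog}{d\log}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
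\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that every weakly log canonical pair, quasi-projective or not, is quasi-log canonical. More generally, a log canonical structure on the normalization of an $S_2$ variety extends to a quasi-log structure if and only if the variety is seminormal and the residues along the conductor agree up to cyclotomic numbers. Without the $S_2$ condition, the analogous condition is sufficient, and existence is decided at finitely many points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In this paper, we ask when a variety with log canonical normalization carries a quasi-log structure in the sense of \cite{ambro}. Fujino proved that a quasi-projective semi log canonical pair does (\cite[Theorems 1.1 and 1.2]{slc}), and later treated projective morphisms of analytic spaces (\cite{analytic}). His construction embeds a partial resolution as a hypersurface. It uses both Serre's condition $S_2$ and the fact that the singularities in codimension one are nodes.

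Ambro introduced the larger class of \emph{weakly log canonical} pairs, in which any seminormal singularity is allowed in codimension one (\cite{ambro-toric}; see Definition \ref{def-wlc}). He proved vanishing theorems for the subclass of generalized normal crossings pairs (\cite{ambro-inj}). In the opposite direction, quasi-log canonical structures pass to normalizations by \cite{fl-normal}. Our first result is the following.

\begin{thm}\label{thm-wlc}
Let $(X,\Delta)$ be a weakly log canonical pair, not necessarily quasi-projective. Then $[X,K_X+\Delta]$ has a qlc structure $h\colon (Z,\Delta_Z)\to X$ with $\dim Z=\dim X+1$, whose qlc strata are the lc strata of $(X,\Delta)$. It has a qlc structure with $\dim Z=\dim X$ if and only if $(X,\Delta)$ is semi log canonical.
\end{thm}

Weak log canonicity is not the exact condition for such a structure to exist. To state the exact condition, we fix the following data.

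\begin{say}[Setting]\label{setting}
Let $X$ be a variety of dimension $n\geq 1$. We do not assume that it is quasi-projective, equidimensional, or $S_2$. Let $\nu\colon X^\nu\to X$ be the normalization and let $(X^\nu,\Theta)$ be a log canonical pair. Let $\omega$ be an $\R$-line bundle on $X$ with an isomorphism
$$
\phi\colon \nu^*\omega\simeq K_{X^\nu}+\Theta .
$$
We regard $\phi$ as a rational volume form with values in $\omega^{-1}$. It has a residue $\phi_S$ along every stratum $S$ of a log resolution of $(X^\nu,\Theta)$ (see \ref{residues}). The \emph{lc strata} are the images in $X$ of the components of $X^\nu$ and of the lc centers of $(X^\nu,\Theta)$.

A qlc structure on $[X,\omega]$ \emph{extends $\phi$} if every component of $X^\nu$, with its volume form, is birational over $X$ to a stratum of $(Z,\Delta_Z)$. The structure constructed in \cite{slc} has this property.

The \emph{gluing points} of $X$ are the finitely many associated points of $\nu_*\OO_{X^\nu}/\OO_X$. If $X$ is $S_2$, they are the generic points of the conductor. Let $\Qab\subset\C$ be the field generated by the roots of unity. We say that $\phi$ is \emph{cyclotomic at} a gluing point $x$ if there is a form $\beta_x$ on $\overline{\{x\}}$ with the following property. For every $y\in\nu^{-1}(x)$, some stratum $S_y$ of a log resolution is generically finite onto $\overline{\{y\}}$ and satisfies
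$$
\phi_{S_y}=\lambda_y\cdot(\text{pull-back of }\beta_x),\qquad \lambda_y\in(\Qab)^* .
$$
\end{say}

\begin{thm}[Main theorem]\label{main}
In the setting of {\em\ref{setting}}, consider the following conditions.
\begin{itemize}
\item[(a)] $[X,\omega]$ has a qlc structure extending $\phi$.
\item[(b)] $X$ is seminormal, and {\em(a)} holds over a neighborhood of each gluing point.
\item[(c)] $X$ is seminormal, and $\phi$ is cyclotomic at each gluing point.
\end{itemize}
Then {\em(c)}$\,\Rightarrow\,${\em(a)}$\,\Leftrightarrow\,${\em(b)}. The three conditions are equivalent if $X$ is $S_2$, if $(X^\nu,\Theta)$ is dlt, or more generally if
\begin{itemize}
\item[$(*)$] every lc center of $(X^\nu,\Theta)$ whose generic point lies over a gluing point is the generically finite image of a stratum of a log resolution.
\end{itemize}

When {\em(a)} holds, the structure can be given by a smooth quasi-projective variety $M$, a simple normal crossing divisor $Z$ on $M$, a subboundary $\R$-divisor $B$ on $M$, and a projective surjective morphism $h\colon Z\to X$ such that:
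\begin{itemize}
\item[(1)] no component of $B$ is contained in $Z$;
\item[(2)] $Z+B$ has simple normal crossing support;
\item[(3)] $K_Z+\Delta_Z\sim_\R h^*\omega$, where $\Delta_Z=B|_Z$;
\item[(4)] $\OO_X\simeq h_*\OO_Z(\lceil-\Delta_Z^{<1}\rceil)$;
\item[(5)] the images of the strata of $(Z,\Delta_Z)$ are exactly the lc strata.
\end{itemize}
When {\em(c)} holds, we can take $\dim Z=n+1$.
\end{thm}

\begin{ex}[Nodal cubic]
Let $X$ be $\PP^1$ with $0$ and $\infty$ identified, and let $\Theta=\{0\}+\{\infty\}$. Let $L_\lambda$ be the line bundle corresponding to $\lambda\in\C^*=\Pic^0(X)$. For any $\phi\colon\nu^*L_\lambda\simeq K_{\PP^1}+\Theta$, the ratio of the two residues is $\lambda^{\pm1}$. So $[X,L_\lambda]$ has a qlc structure extending $\phi$ if and only if $\lambda\in\Qab$. In particular, $[X,L_2]$ is a projective qlc curve whose quasi-log canonical class is numerically trivial and not torsion.
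\end{ex}

\begin{rem}
Without $(*)$, condition (c) is not necessary (Example \ref{ex-cone}). In that case Theorem \ref{gluing} gives further sufficient conditions, but we have no explicit form of the local condition in (b). Note also that the implication (a)$\,\Rightarrow\,$(c) concerns only those qlc structures which extend $\phi$.
\end{rem}

The constants $\lambda_y$ already occur for toric face rings, as indices of lattices. Ambro classified the toric face rings which are weakly log canonical (\cite{ambro-toric}). For a quasi-log structure, seminormality is enough.

\begin{cor}[Toric varieties]\label{cor-toric}
Suppose that a torus acts on a variety $X$ with finitely many orbits. Then $[X,0]$ has a qlc structure if and only if $X$ is seminormal. In that case the qlc strata can be taken to be the orbit closures.
\end{cor}

The theory of quasi-log varieties now applies to all these varieties.

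\begin{cor}[Fundamental theorems]\label{cor-fund}
Assume condition {\em(c)}. For example, let $(X,\Delta)$ be weakly log canonical and $\omega=K_X+\Delta$. Let $X'$ be a union of lc strata, possibly empty, let $\pi\colon X\to S$ be a proper morphism, and let $L$ be a Cartier divisor on $X$.
\begin{itemize}
\item[(1)] $X'$ is seminormal and Du Bois.
\item[(2)] If $L-\omega$ is $\pi$-nef and is relatively big on every lc stratum, then $R^i\pi_*(\mathcal I_{X'}\otimes\OO_X(L))=0$ for $i>0$.
\item[(3)] If $L$ is $\pi$-nef and, for some $q>0$, $qL-\omega$ is $\pi$-nef and is relatively big on every lc stratum, then $\OO_X(mL)$ is $\pi$-generated for all $m\gg0$.
\item[(4)] If $\pi$ is projective, then $\overline{NE}(X/S)=\overline{NE}(X/S)_{\omega\geq0}+\sum R_j$. Here the $\omega$-negative extremal rays $R_j$ are discrete in the half-space $\omega<0$, and each of them can be contracted.
\end{itemize}
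\end{cor}

The proof treats a quasi-log resolution as a birational object. It is a finite set of volume forms, glued in pairs along divisors on which their residues agree. After taking products with $\PP^1$, a divisor can be used in any number of gluings. The residue theorem on $\PP^1$ then turns a finite correspondence into finitely many birational ones. Conversely, a weight argument shows that all relations among point residues come from the residue theorem on curves. This is why cyclotomic numbers appear.

Describing a non-normal variety through its normalization is the viewpoint of Koll\'ar's gluing theory (\cite[Chapters 5 and 9]{kollar}). Our sheaves of compatible sections are analogous to the admissible sections of \cite{abundance}. Birational classes of logarithmic volume forms and their residues are studied, for other purposes, in \cite{ckt}.

The paper is organized as follows. Section \ref{sec2} introduces forms and their sheaves. Section \ref{sec3} proves a gluing theorem, which produces quasi-log structures. Section \ref{sec4} gives the restrictions that a quasi-log structure imposes. Theorem \ref{main} is proved in Section \ref{sec5}, and the other statements in Section \ref{sec6}.

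\begin{notation}
A \emph{variety} is a reduced separated scheme of finite type over $\C$. The residue field of a point $x$ is $k(x)$. For an $\R$-divisor $D$, we write $D^{=1}$ and $D^{<1}$ for the parts with coefficients $=1$ and $<1$, and $\{D\}$ for the fractional part. We call $D$ a \emph{subboundary} if its coefficients are at most one. We abbreviate simple normal crossing to \emph{snc}.
\end{notation}

\section{Preliminaries}\label{sec2}

\begin{say}[$\R$-line bundles]
For a multiplicative abelian group $G$, put $G_\R=G\otimes_{\mathbb Z}\R$. This operation is exact, and the kernel of $G\to G_\R$ is the torsion subgroup. In particular, signs and roots of unity become trivial. An \emph{$\R$-line bundle} on a variety $X$ is a Zariski torsor under $(\OO_X^*)_\R$, and its local sections are called \emph{generators}. The isomorphism classes form the group $\Pic(X)\otimes\R$. Line bundles and $\R$-Cartier divisors define $\R$-line bundles.
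\end{say}

We fix a variety $X$ and an $\R$-line bundle $\omega$ on it.

\begin{defn}[Qlc structures]
Let $Z$ be an snc divisor on a smooth variety $M$. Let $B$ be a subboundary on $M$, with no component in $Z$, such that $Z+B$ has snc support. Put $\Delta_Z=B|_Z$ and $A_Z=\lceil-\Delta_Z^{<1}\rceil$. The \emph{strata} of $(Z,\Delta_Z)$ are the irreducible components of intersections of components of $Z+B^{=1}$ which lie in $Z$.

A \emph{qlc structure} on $[X,\omega]$ consists of such a pair, a proper morphism $h\colon Z\to X$, and an isomorphism $\Phi\colon h^*\omega\simeq K_Z+\Delta_Z$, such that the natural map $\OO_X\to h_*\OO_Z(A_Z)$ is an isomorphism. The images of the strata are the \emph{qlc strata}. This is \cite[Definition 3.2]{slc}, except that we keep track of $\Phi$.
\end{defn}

\begin{defn}[Forms]
A \emph{form} over $[X,\omega]$ is a pair $(V,\phi)$, where $f\colon V\to X$ is a proper morphism from an irreducible variety and $\phi$ is a generator of $\omega_V\otimes f^*\omega^{-1}$ at the generic point. Two forms are \emph{birational} if a birational map over $X$ identifies them. A \emph{model} of $(V,\phi)$ is a form on a normal variety which is birational to it.

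On a model $V$ we put $B_V=-\dv\phi$, so that $K_V+B_V\simeq f^*\omega$. The model is \emph{log smooth} if $V$ is smooth and $B_V$ has snc support. For a prime divisor $E$ on any model, put
$$
a_E(\phi)=1+\ord_E\phi .
$$
This is the log discrepancy of $E$ with respect to $(V,B_V)$. The form is \emph{lc} if $a_E(\phi)\geq0$ for all $E$. An \emph{lc place} is a divisor $E$ with $a_E(\phi)=0$.

The \emph{strata} of a log smooth lc form are $V$ and the components of intersections of components of $B_V^{=1}$. Their images in $X$ are the \emph{centers} of the form. The centers are $f(V)$ and the images of the lc places, so they do not depend on the model.
\end{defn}

\begin{say}[Residues]\label{residues}
Let $S$ be a stratum of a log smooth lc form, cut out at its generic point by equations $z_1,\dots,z_r$ of components of $B_V^{=1}$. At that point we can write
$$
\phi=u\cdot\dlog z_1\wedge\dots\wedge\dlog z_r\wedge\alpha\otimes e^{-1},
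$$
where $u\in(\OO_{V,S}^*)_\R$, $e$ is a generator of $\omega$, and $\alpha$ is a regular differential form with $\alpha|_S\neq0$. The \emph{residue} of $\phi$ is $\phi_S=u|_S\cdot\alpha|_S\otimes e^{-1}$. Since signs are trivial, it does not depend on the order of the $z_i$. By adjunction, $(S,\phi_S)$ is a log smooth lc form, and its strata are the strata of $V$ contained in $S$. We always regard a stratum as a form in this way.
\end{say}

We write $V^+$ for the form $(V\times\PP^1,\phi\wedge\dlog t)$. If $S$ is a stratum of $V$, then $S\times\{0\}$ is a stratum of $V^+$ with the same residue.

\begin{lem}\label{lem-strata}
Let $V$ be a log smooth lc form and let $S$ be a stratum of codimension $r$.
\begin{itemize}
\item[(1)] Let $V'\to V$ be a birational morphism of log smooth models. Then strata map onto strata, and some stratum of $V'$ maps birationally onto $S$ with the same residue.
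\item[(2)] If $r\geq1$, then the exceptional divisor $E_S$ of the blow-up along $S$ is an lc place. Its residue is birational, over $S$, to the form obtained by applying $(\ )^+$ to $S$ exactly $r-1$ times.
\end{itemize}
\end{lem}

\begin{proof}
For (2), use the coordinates $z_1,z_2/z_1,\dots,z_r/z_1$. The proper strata are the centers on $V$ of the lc places, which gives the first claim of (1). For the second, assume $r\geq1$ and take a component $E\supset S$ of $B_V^{=1}$. Its strict transform is a log smooth model of $(E,\phi_E)$, and we conclude by induction on $r$.
\end{proof}

For a log smooth lc form we put
$$
A_V=\lceil-B_V^{<1}\rceil,\qquad \FF(V)=f_*\OO_V(A_V).
$$
The divisor $A_V$ is effective and contains no stratum. So $1$ is a section of $\FF(V)$, and every section restricts to a rational function on each stratum. Restriction maps $\FF(V)$ to $\FF(S)$.

\begin{lem}\label{lem-sheaf}
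Let $U\subset X$ be an open set meeting $f(V)$. A function $g\in\C(V)$ belongs to $\FF(V)(U)$ if and only if
\begin{equation}\label{eq-val}
\ord_Eg\geq0\quad\text{or}\quad\ord_Eg>-a_E(\phi)
\end{equation}
for every prime divisor $E$, on any model, whose image meets $U$. In particular, $\FF(V)$ does not depend on the log smooth model.
\end{lem}

\begin{proof}
For the divisors on $V$, the conditions \eqref{eq-val} say that $\dv g+A_V\geq0$ over $U$. Assume this inequality, and let $E$ be arbitrary. Let $a\geq0$ be its log discrepancy with respect to the boundary $B_V+A_V=B_V^{=1}+\{B_V\}$. Then $\ord_Eg\geq-\ord_EA_V=a-a_E(\phi)$, which settles the case $a>0$. If $a=0$, then the center of $E$ on $V$ is a stratum, so $\ord_EA_V=0$ and $\ord_Eg\geq0$.
\end{proof}

Let $(Z,\Delta_Z)$ be an snc pair with subboundary $\Delta_Z$, proper over $X$, and let $\Phi\colon h^*\omega\simeq K_Z+\Delta_Z$. Then $\Phi$ makes the components $Z_i$, and hence all strata, into log smooth lc forms. The Mayer--Vietoris sequence gives
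\begin{equation}\label{eq-mv}
h_*\OO_Z(A_Z)=\Bigl\{(g_i)\in\bigoplus_i\FF(Z_i)\Bigm| g_i=g_j\text{ on }Z_i\cap Z_j\Bigr\}.
\end{equation}

\begin{lem}\label{lem-pull}
Let $(V,\phi)$ be a form.
\begin{itemize}
\item[(1)] Let $q\colon V'\dashrightarrow V$ be a dominant generically finite map over $X$, with $V'$ irreducible and proper over $X$. Let $\psi=\lambda q^*\phi$ with $\lambda\in\C^*$. Then $\psi$ is lc if and only if $\phi$ is. In that case they have the same centers, and $q^*\FF(V)\subset\FF(V')$.
\item[(2)] Let $q\colon V'=V\times\PP^1\to V$ be the projection. Let $\eta=\sum c_j\dlog u_j$, with $c_j\in\C$ and $u_j\in\C(V')^*$, be nonzero on the generic fiber, and let $\psi=\phi\wedge\eta$. If $\phi$ is lc, then $\psi$ is lc, every center of $\psi$ is a center of $\phi$, and $q^*\FF(V)\subset\FF(V')$.
\item[(3)] If $\phi$ is lc, then $\FF(V^+)=\FF(V)$, and $V^+$ has the same centers as $V$.
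\end{itemize}
\end{lem}

\begin{proof}
Part (3) is clear on a log smooth model. For (1) and (2), let $E$ be a prime divisor on a model of $V'$. The restriction of $\ord_E$ to $\C(V)$ is either trivial, or equal to $m\ord_D$ for some $m\geq1$ and some prime divisor $D$ on a model of $V$.

In the second case, take coordinates $z_1,\dots,z_d$ at the generic point of $D=(z_1=0)$. Up to a unit and a generator of $\omega$, we have
$$
\phi=z_1^{a_D(\phi)}\dlog z_1\wedge dz_2\wedge\dots\wedge dz_d .
$$
The one-forms $\dlog z_1$, $dz_i$ and $\eta$ have at most logarithmic poles along $E$, so their wedge product has at most a simple pole. Hence $a_E(\psi)\geq m\,a_D(\phi)$. In (1), equality holds by the ramification formula, and every $D$ occurs. The first case occurs only in (2). There the same argument gives $a_E(\psi)\geq0$, and $E$ has the same image in $X$ as $V$. All the assertions follow from these facts and Lemma \ref{lem-sheaf}.
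\end{proof}

\begin{lem}\label{lem-sn}
\begin{itemize}
\item[(1)] Let $X$ be seminormal and let $g\in\nu_*\OO_{X^\nu}(U)$. Suppose that for every gluing point $x\in U$ there is $g_x\in k(x)$ with $g(y)=g_x$ for all $y\in\nu^{-1}(x)$. Then $g\in\OO_X(U)$.
\item[(2)] If $X$ is $S_2$, then its gluing points are its non-normal points of codimension one.
\end{itemize}
\end{lem}

\begin{proof}
(1) Otherwise, let $x$ be a generic point of the support of the class of $g$ in $\nu_*\OO_{X^\nu}/\OO_X$. Then $x$ is a gluing point. So over every point of $\Spec\OO_{X,x}$, the values of $g$ come from one element of the residue field. This says that $g$ lies in the seminormalization of $\OO_{X,x}$ (\cite{traverso}), which is $\OO_{X,x}$. This is a contradiction.

(2) At a point of codimension at least two, $\OO_X$ has depth at least two and $\nu_*\OO_{X^\nu}$ has positive depth. So the quotient has positive depth.
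\end{proof}

\begin{defn}[Weakly log canonical pairs]\label{def-wlc}
Let $X$ be equidimensional, seminormal and $S_2$. Let $\Delta$ be an effective $\R$-divisor with no component in the singular locus. Let $\Theta$ be the sum of the strict transform of $\Delta$ and the reduced conductor divisor on $X^\nu$. We say that $(X,\Delta)$ is \emph{weakly log canonical} if $(X^\nu,\Theta)$ is log canonical and there are an $\R$-line bundle $\omega$ and an isomorphism $\phi\colon\nu^*\omega\simeq K_{X^\nu}+\Theta$ with the following property. For each non-normal point $x$ of codimension one, the residues of $\phi$ along the divisors of $X^\nu$ over $x$ are the pull-backs of a single form $\beta_x$ on $\overline{\{x\}}$. We write $K_X+\Delta$ for $\omega$.
\end{defn}

This is Ambro's definition (\cite[Section 3]{ambro-toric}), written for effective real boundaries. In his notation, $\omega=\frac1r\omega^{[r]}_{(X,\Delta)}$. Suppose that $X$ is nodal in codimension one. A generator of the dualizing sheaf $\omega_X$ at a node has opposite residues on the two branches. So the residue condition says that $\phi$ identifies $\omega$ with $\omega_X$ at the generic points of the conductor. Hence the semi log canonical pairs are exactly the weakly log canonical pairs which are nodal in codimension one.

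\section{A gluing theorem for volume forms}\label{sec3}

We first glue along birational maps. The embedding step below follows the idea of \cite[Proposition 10.59]{kollar} and of Step 2 in \cite[Section 4]{slc}. The last step plays the role of \cite[Lemma 3.3]{slc}.

\begin{prop}\label{prop-snc}
Let $(V_i,\phi_i)$ be finitely many log smooth lc forms of the same dimension $N\geq1$. Let $\tau_k\colon E_k\dashrightarrow E'_k$ be finitely many birational maps over $X$ between strata of codimension one, which identify the residues. Assume that the divisors $E_k$, $E'_k$ are all distinct, and that $E_k$ and $E'_k$ lie on different $V_i$.

Then there are $M$, $Z=\sum Z_i$, $B$, $h\colon Z\to X$ and $\Phi\colon h^*\omega\simeq K_Z+\Delta_Z$ satisfying {\em(1)--(3)} of Theorem {\em\ref{main}}, where $M$ is smooth and quasi-projective of dimension $N+1$, $B$ is a subboundary, and $h$ is projective. Moreover, there are birational morphisms of forms $Z_i\to V_i$, and
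$$
h_*\OO_Z(A_Z)=\Bigl\{g\in\bigoplus_i\FF(V_i)\Bigm| g|_{E_k}=\tau_k^*(g|_{E'_k})\text{ for all }k\Bigr\}.
$$
\end{prop}

\begin{proof}
\setcounter{step}{0}
Let $\overline X$ be a Nagata compactification of $X$. By Chow's lemma and resolution, there are smooth projective varieties $\overline V_i$ over $\overline X$ whose restrictions over $X$ have birational morphisms to $V_i$.

\begin{step}
Choose a dense open subset $V^0\subset\bigsqcup V_i$, which is also an open subset of $\bigsqcup\overline V_i$, and which meets every $E_k$ and $E'_k$. By shrinking it, we may assume that on $V^0$ these divisors are disjoint, they form the whole boundary, and the $\tau_k$ are isomorphisms. Since $V^0$ is quasi-projective, the pushout $Z^0$ which identifies $E_k$ with $E'_k$ exists as a variety, and each of its finite subsets lies in an affine open set (\cite[Th\'eor\`eme 5.4]{ferrand}). It maps to $X$. Its components are smooth and cross normally in pairs along the $E_k$.

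The sheaf $\OO_{Z^0}^*$ consists of the units on $V^0$ which agree under the $\tau_k$, and this remains true after tensoring with $\R$. A local generator of $\omega_{Z^0}$ has the same residue, up to sign, on the two branches. Therefore the $\phi_i$ glue to a generator $\Phi$ of $\omega_{Z^0}\otimes\omega^{-1}$ on $Z^0$.
\end{step}

\begin{step}
Choose a finite set $\Sigma\subset Z^0$ of closed points meeting every component of $Z^0$ and every $E_k$. We may assume that $Z^0$ is closed in some $\mathbb A^r$ with $r\geq N+2$. A general linear projection $p\colon Z^0\to\mathbb A^{N+1}$ is finite. For $z\in\Sigma$, the secant directions through $z$ and the Zariski tangent directions at $z$ form subsets of $\PP^{r-1}$ of dimension at most $N$. The center of $p$ has codimension $N+1$ in $\PP^{r-1}$, so it avoids them. Hence the fiber of $p$ through $z$ is the reduced point $z$. Thus $p$ is a closed embedding over an open neighborhood $M^0$ of $p(\Sigma)$. After shrinking $Z^0$, it is an snc divisor on $M^0$.
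\end{step}

\begin{step}
Call a smooth projective compactification $\overline M$ of $M^0$ \emph{good} if $G=\overline M\setminus M^0$ is a divisor and $G+\overline Z$ is snc, where $\overline Z$ is the closure of $Z^0$. A log resolution can be chosen to be an isomorphism over the snc locus (\cite{szabo}, \cite[Theorem 10.45]{kollar}). So good compactifications exist, and the following holds.
\begin{itemize}
\item[(R)] Given finitely many closed subschemes of $\overline M$ supported in $G$, their ideals become invertible on some good compactification dominating $\overline M$.
\end{itemize}
On a good compactification, no stratum of $\overline Z$ lies in $G$. So $\overline Z$ has no triple points, and the components of its double locus are the closures of the $E_k$.

Apply (R) to the base schemes of the maps $\overline Z_i\dashrightarrow\overline V_i$. These maps become morphisms. The induced morphisms $\overline Z_i\to\overline X$ agree on a dense subset of the double locus, so they glue to $\overline Z\to\overline X$. Let $h\colon Z\to X$ be its restriction over $X$, and put $M=\overline M\setminus(\overline Z\setminus Z)$. Then $h$ is projective.
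\end{step}

\begin{step}
The divisor $\Delta_Z=-\dv\Phi$ is an $\R$-linear combination of Cartier divisors supported in $Z\cap G$. By adding multiples of $G|_Z$ to them, we can write $\Delta_Z=\sum r_lC_l$ with effective Cartier divisors $C_l$ supported in $Z\cap G$. Apply (R) to the closures of the subschemes $C_l$. Let $\sigma\colon M'\to M$ be the resulting morphism and let $Z'$ be the strict transform of $Z$.

Let $G_l$ be the divisor on $M'$ defined by the ideal of $C_l$. Then $G_l|_{Z'}=\sigma^*C_l$. Write $K_{M'}+Z'=\sigma^*(K_M+Z)+H$ with $H$ supported outside $M^0$. By adjunction, $-\dv\Phi=B|_{Z'}$ on $Z'$, where $B=\sum r_lG_l-H$. We replace $(M,Z)$ by $(M',Z')$ and discard the components of $B$ which do not meet $Z$.

Now $Z+B$ has snc support, and $Z_i$ is a log smooth model of $\phi_i$ with boundary $(Z-Z_i+B)|_{Z_i}$. Since the $\phi_i$ are lc, $B$ is a subboundary. The formula for $h_*\OO_Z(A_Z)$ follows from \eqref{eq-mv} and Lemma \ref{lem-sheaf}.\qedhere
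\end{step}
\end{proof}

\begin{defn}[Gluing data]
A \emph{gluing datum} $\GG$ over $[X,\omega]$ consists of finitely many log smooth lc forms $(V_i,\phi_i)$ and finitely many links. A \emph{link} consists of two strata $S,S'$ of these forms, an irreducible variety $T$ proper over $X$, and dominant generically finite maps $p\colon T\dashrightarrow S$ and $p'\colon T\dashrightarrow S'$ over $X$, such that
$$
p^*\phi_S=\lambda\,p'^*\phi_{S'}\quad\text{for some }\lambda\in(\Qab)^* .
$$
The \emph{centers} of $\GG$ are the centers of the $V_i$. We put
$$
\FF(\GG)=\Bigl\{g\in\bigoplus_i\FF(V_i)\Bigm| p^*(g|_S)=p'^*(g|_{S'})\text{ for every link}\Bigr\}.
$$
\end{defn}

\begin{thm}[Gluing theorem]\label{gluing}
Let $\GG$ be a gluing datum. Let $n\geq1$ be such that $\dim V_i\leq n$ for all $i$ and $\dim T<n$ for all links. Then there are $M$, $Z$, $B$, $h$ and $\Phi$ satisfying {\em(1)--(3)} of Theorem {\em\ref{main}}, where $M$ is smooth and quasi-projective, $B$ is a subboundary, $h$ is projective and $\dim Z=n+1$, such that:
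\begin{itemize}
\item[(i)] there is an isomorphism of $\OO_X$-modules $h_*\OO_Z(A_Z)\simeq\FF(\GG)$ sending $1$ to $1$;
\item[(ii)] the images of the strata of $(Z,\Delta_Z)$ are the centers of $\GG$;
\item[(iii)] every stratum of every $V_i$ is birational, as a form, to a stratum of $(Z,\Delta_Z)$.
\end{itemize}
In particular, if $\OO_X\to\FF(\GG)$ is an isomorphism, then this is a qlc structure on $[X,\omega]$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
We modify $\GG$ until Proposition \ref{prop-snc} applies. Each modification preserves the centers and the sheaf $\FF(\GG)$ with its section $1$, and every old stratum is birational to a new one. Passing to higher log smooth models is such a modification, by Lemmas \ref{lem-strata} (1) and \ref{lem-sheaf}. So we may always assume that finitely many given lc places are divisors on our models.

\begin{step}
Apply $(\ )^+$ repeatedly, replacing each linked stratum $S$ by $S\times\{0\}$, until every $V_i$ has dimension $n$. The two strata of a link then have the same codimension $r\geq1$. By Lemma \ref{lem-strata} (2), we can replace $S$, $S'$, $T$ by $E_S$, $E_{S'}$, $T\times(\PP^1)^{r-1}$. The condition imposed by the link is unchanged, because $g|_{E_S}$ is the pull-back of $g|_S$. So we may assume that all links join divisors.
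\end{step}

\begin{step}
Call a link \emph{elementary} if it is given by a single map $q\colon R\dashrightarrow Q$ between two divisors, where $\C(R)/\C(Q)$ is Galois, $\phi_R=\mu q^*\phi_Q$, and $\mu$ is a nonzero sum of roots of unity.

Take any link, and write $\lambda=\mu'/\mu$, where $\mu$ and $\mu'$ are nonzero sums of roots of unity. Put $\theta=\mu p^*\phi_S=\mu'p'^*\phi_{S'}$. Let $T_1$ and $T_2$ be the Galois closures of $T$ over $S$ and over $S'$. Give $T$ the form $\theta$, and give $T_1$ and $T_2$ its pull-backs. These forms are lc by Lemma \ref{lem-pull} (1), and we take log smooth models of them.

Add $T^+$, $T_1^+$ and $T_2^+$ to the datum, and regard $T$, $T_1$, $T_2$ as their divisors $t=0$. Replace the link by the four elementary links
$$
S\longleftarrow T_1\longrightarrow T\longleftarrow T_2\longrightarrow S' .
$$
They say that the three new sections are the pull-backs of $g|_S$, and that $p^*(g|_S)=p'^*(g|_{S'})$. By Lemma \ref{lem-pull}, the sheaf and the centers are unchanged. So we may assume that all links are elementary.
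\end{step}

\begin{step}
Let $q\colon R\dashrightarrow Q$ be an elementary link of degree $d$, and put $K=\C(Q)$. Write $\C(R)=K[t]/(P)$ with $P$ monic. Write $d\mu=\zeta_1+\dots+\zeta_m$ with roots of unity $\zeta_j$, and choose distinct $c_1,\dots,c_m\in\C$ which are not roots of $P$. Put
$$
\eta=\mu\,\dlog P-\sum_{j=1}^m\zeta_j\dlog(t-c_j).
$$
Let $V_q$ be a log smooth model of $(Q\times\PP^1,\phi_Q\wedge\eta)$ dominating $Q\times\PP^1$. By Lemma \ref{lem-pull} (2), it is lc and has no new centers.

On the generic fiber $\PP^1_K$, the one-form $\eta$ has simple poles at $(P=0)$ and at the $c_j$. It has no other poles, because its residue at infinity is $\sum\zeta_j-d\mu=0$. The residue of $\phi_Q\wedge\eta$ along $(P=0)$ is $\mu q^*\phi_Q=\phi_R$. Its residue along $(t=c_j)$ is $-\zeta_j\phi_Q=\phi_Q$.

We add $V_q$ to the datum, and replace $q$ by the following birational links, all of which preserve residues:
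\begin{itemize}
\item one link between $R$ and $(P=0)$ for each element of $\Gal(\C(R)/K)$;
\item one link between $Q$ and $(t=c_j)$ for each $j$.
\end{itemize}
Let $(g,w)$ be a section of the new sheaf over an open set meeting the image of $Q$, where $w$ is the section of $\FF(V_q)$. The links of the first kind say that $g|_R$ is an element $\alpha$ of $K$, and that $w=\alpha$ on $(P=0)$. The links of the second kind say that $w(c_j)=\gamma$ for all $j$, where $\gamma=g|_Q$. By \eqref{eq-val}, the one-form $w\eta$ on $\PP^1_K$ has at most simple poles, and only at the poles of $\eta$. The residue theorem gives
$$
d\mu\,\alpha=\Bigl(\sum_j\zeta_j\Bigr)\gamma=d\mu\,\gamma .
$$
Thus $\alpha=\gamma$, which is the condition imposed by $q$. Moreover, $(w-\gamma)\eta$ has no poles on $\PP^1_K$, so $w=\gamma$.

Conversely, suppose that $g|_R=q^*(g|_Q)$. Then the pull-back $w$ of $g|_Q$ is a section of $\FF(V_q)$ by Lemma \ref{lem-pull} (2), and it satisfies the new conditions. So the sheaf is unchanged.

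We do this for every elementary link. Then every link is a birational map which preserves residues and joins divisors on two different forms.
\end{step}

\begin{step}
A divisor may still occur in several links. Let $E$ be a divisorial stratum of a form $(V,\phi)$, and let $z$ be a uniformizer at its generic point. For $k\in\mathbb Z$, put $s=tz^{-k}$. Then $\C(V)(t)=\C(V)(s)$ and $\phi\wedge\dlog t=\phi\wedge\dlog s$. So the divisor
$$
E^{(k)}=E\times\PP^1_s\subset V\times\PP^1_s
$$
is an lc place of $V^+$ with residue $E^+$. These places are distinct, since $\ord_{E^{(k)}}t=k$. For a section $g$ of $\FF(V^+)=\FF(V)$, the restriction $g|_{E^{(k)}}$ is the pull-back of $g|_E$.

Number the links as $\tau_k\colon E_k\dashrightarrow E'_k$. Replace every form $V$ by $V^+$, and replace $\tau_k$ by $\tau_k\times\mathrm{id}\colon E_k^{(k)}\dashrightarrow E_k'^{(k)}$. The sheaf is unchanged, and the linked divisors are now distinct. Proposition \ref{prop-snc} with $N=n+1$ completes the proof.\qedhere
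\end{step}
\end{proof}

\section{Some properties of quasi-log structures}\label{sec4}

We use the torsion-free theorem of Ambro and Fujino in the following form (\cite[Theorem 5.6.2 (i)]{book}). Let $(Y,\Gamma)$ be an snc pair whose boundary has coefficients in $[0,1]$, let $f\colon Y\to X$ be proper, and let $L$ be a Cartier divisor on $Y$. If $L-(K_Y+\Gamma)$ is $\R$-linearly equivalent to a pull-back from $X$, then every associated point of $R^qf_*\OO_Y(L)$ is the generic point of the image of a stratum of $(Y,\Gamma)$.

In Lemmas \ref{lem-down}--\ref{lem-branch}, $h\colon(Z,\Delta_Z)\to X$ is a qlc structure on $[X,\omega]$ with $\dim Z\geq1$. Part (2) of the first lemma is the adjunction theorem (\cite[Theorem 4.4]{ambro}, \cite[Theorem 6.3.5]{book}). Part (1) comes from the same argument.

\begin{lem}\label{lem-down}
Let $W$ be a qlc stratum.
\begin{itemize}
\item[(1)] Every stratum $S$ with $W\subset h(S)$ contains a stratum which maps onto $W$.
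\item[(2)] We can replace the qlc structure by one of the same dimension, in such a way that every old stratum is birational as a form to a new one, and the union $F$ of the strata mapped into $W$ is a union of components of $Z$. If $K_F+\Delta_F=(K_Z+\Delta_Z)|_F$, then $h_*\OO_F(A_F)=\OO_W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Sigma\subset Z$ be a reduced union of strata. Blow up the ambient space along the strict transforms of the components of $\Sigma$, one after another, to get $\sigma\colon M'\to M$. Then $\Sigma'=\sigma^{-1}(\Sigma)_{\mathrm{red}}$ is a divisor. Write $Z'=\sigma^{-1}(Z)_{\mathrm{red}}=\Sigma'+Z''$, and let $B'$ be the strict transform of $B$. Since the centers of the blow-ups are strata, $Z'+B'$ has snc support, and
$$
K_{M'}+Z'+B'=\sigma^*(K_M+Z+B),\qquad A_{Z'}=\sigma^*A_Z .
$$
The varieties $\Sigma$, $\Sigma'$, $Z$, $Z'$ are unions of lc centers of lc pairs, so they are Du Bois (\cite[Theorem 1.4]{kk}). Since $R\sigma_*\OO_{M'}=\OO_M$, the blow-up triangle for the Du Bois complex gives $R\sigma_*\OO_{\Sigma'}=\OO_\Sigma$ and $R\sigma_*\OO_{Z'}=\OO_Z$ (see \cite{schwede}). Hence $Z'$ is again a qlc structure, and
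$$
R\sigma_*\OO_{Z''}(A_{Z'}-\Sigma')=\mathcal I_\Sigma\otimes\OO_Z(A_Z).
$$
Apply the torsion-free theorem to $Z''$ with the boundary $(B'^{=1}+\{B'\})|_{Z''}$. It shows that every associated point of $R^1h_*(\mathcal I_\Sigma\otimes\OO_Z(A_Z))$ is the generic point of the image of a stratum not contained in $\Sigma$.

Let $\Sigma_0$ be the union of the strata mapped into $W$. If $\Sigma\supset\Sigma_0$, then none of these associated points lies in $W$. So every section of $h_*\OO_\Sigma(A_Z)$ supported on $W$ comes locally from $h_*\OO_Z(A_Z)=\OO_X$. Taking $\Sigma=\Sigma_0$ and using Lemma \ref{lem-strata} (1), we obtain (2) with $F=\Sigma'$.

Suppose that (1) fails. Since $S\cap\Sigma_0$ is a union of strata, it does not dominate $W$. After shrinking $X$ around the generic point of $W$, it is empty. Take $\Sigma=\Sigma_0\sqcup S$. The section which is $1$ on $\Sigma_0$ and $0$ on $S$ then comes locally from a function on $X$. This function is $1$ on $W$ and $0$ on $h(S)\supset W$, which is absurd.
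\end{proof}

\begin{lem}\label{lem-gluingpt}
$X$ is seminormal, and every gluing point is the generic point of a qlc stratum.
\end{lem}

\begin{proof}
Since $Z$ is seminormal, $h$ factors through the seminormalization of $X$. As $h_*\OO_Z=\OO_X$, the first claim follows.

Let $x$ be a gluing point, and work over $\Spec\OO_{X,x}$. There is a function $g\notin\OO_{X,x}$ which is integral over $\OO_{X,x}$ and regular away from $x$. Suppose that no stratum has its generic point over $x$. Then $h^*g$ extends to each component of $Z$ by normality, and the extensions agree on the intersections. So $g\in(h_*\OO_Z)_x=\OO_{X,x}$, a contradiction.
\end{proof}

\begin{lem}\label{lem-etale}
If $X'\to X$ is \'etale, then $[X',\omega|_{X'}]$ has a qlc structure of the same dimension. Its qlc strata are the images of the strata of $Z\times_XX'$, and every stratum of $Z\times_XX'$ is birational as a form to one of its strata.
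\end{lem}

\begin{proof}
Apply Proposition \ref{prop-snc} to the components of $Z\times_XX'$, linked along the components of their pairwise intersections. By \eqref{eq-mv} and flat base change, the resulting sheaf is $\OO_{X'}$. The claims on strata follow from Lemma \ref{lem-strata} (1).
\end{proof}

The normalization of the strict henselization of $\OO_{X,x}$ is a product of local rings. So $x$ has an \'etale neighborhood $(X',x')$ such that the points of $X'^\nu$ over $x'$ have residue field $k(x')$ and lie on distinct components. We call it a \emph{splitting neighborhood}.

\begin{lem}\label{lem-branch}
In the setting of {\em\ref{setting}}, assume that the qlc structure extends $\phi$. Let $x$ be the generic point of a qlc stratum. Then every $y\in\nu^{-1}(x)$ is the generic point of a component of $X^\nu$ or of an lc center of $(X^\nu,\Theta)$.
\end{lem}

\begin{proof}
The conclusion is \'etale local. So by Lemma \ref{lem-etale} we may pass to a splitting neighborhood of $x$. Let $S$ be a stratum which is birational, as a form, to the component of $X^\nu$ containing $y$. By Lemma \ref{lem-down} (1), $S$ contains a stratum whose generic point lies over $x$. This generic point maps to $y$, since $y$ is the only point of that component over $x$.
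\end{proof}

The next proposition is the source of the field $\Qab$. In it, the residue of a form at a point is an element of $\C^*_\R$.

\begin{prop}\label{prop-cyc}
Let $(F,\Delta)$ be a proper snc pair of pure dimension $N\geq1$, where $\Delta$ is an $\R$-Cartier subboundary. Let $\psi$ be a global generator of $K_F+\Delta$. Put $A=\lceil-\Delta^{<1}\rceil$, and assume that $h^0(F,\OO_F(A))=1$. Then for any two zero-dimensional strata $P$ and $P'$, the ratio $\psi_P/\psi_{P'}$ lies in the image of $(\Qab)^*$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
Put $D=\Delta^{=1}$ and $\NN=\omega_F(\lfloor\Delta\rfloor)$. Then $\NN\sim_\R-\{\Delta\}$ and $\NN(-D)=\omega_F(-A)$. Let $F^p$ be the disjoint union of the strata of codimension $p$. Order the components of $F$ and the Cartier divisors which make up $D$. We get the Mayer--Vietoris resolution
$$
0\to\OO_F(-D)\to\OO_{F^0}\to\OO_{F^1}\to\dots\to\OO_{F^N}\to0,
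$$
and hence a spectral sequence
\begin{equation}\label{eq-ss}
E_1^{p,q}=H^q(F^p,\NN)\Longrightarrow H^{p+q}(F,\omega_F(-A)).
\end{equation}

\begin{step}
We show that \eqref{eq-ss} degenerates at $E_2$. The relation $\NN\sim_\R-\{\Delta\}$ is a system of rational linear equations in the coefficients of $\{\Delta\}$. So there are a $\Q$-Cartier divisor $\Gamma$, with the same support and with $\lfloor\Gamma\rfloor=0$, and an integer $m\geq2$ such that $\NN^{-m}\simeq\OO_F(m\Gamma)$. Put
$$
\widetilde F=\Spec_F\bigoplus_{i=0}^{m-1}\NN^i(\lfloor i\Gamma\rfloor).
$$
Its restriction $\widetilde F^p$ to $F^p$ is the normalized cyclic cover of a smooth variety branched along an snc divisor. So it has quotient singularities (\cite[Section 3]{ev}). Therefore $H^q(\widetilde F^p,\C)$ is pure of weight $q$, and its $(0,q)$-part maps isomorphically to $H^q(\widetilde F^p,\OO)$.

The Mayer--Vietoris spectral sequence with $E_1^{p,q}=H^q(\widetilde F^p,\C)$ is a spectral sequence of mixed Hodge structures (\cite[Chapter 5]{ps}). By weights it degenerates at $E_2$. It maps to the spectral sequence with $E_1^{p,q}=H^q(\widetilde F^p,\OO)$. On $E_1$, this map is a split surjection of complexes by the Hodge decomposition. So it is surjective on $E_2$, and the second spectral sequence also degenerates at $E_2$. Finally, \eqref{eq-ss} is a direct summand of the second one.
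\end{step}

\begin{step}
By Serre duality, $h^N(F,\omega_F(-A))=1$. By Step 1, the cokernel $E_2^{N,0}$ of
$$
d_1\colon\bigoplus_{\dim C=1}H^0(C,\NN)\to\bigoplus_{\dim P=0}\NN|_P
$$
has dimension at most one. Iterated residues in the chosen order identify $\NN|_P$ with $\C$, and $\NN|_C$ with $\omega_C(\lfloor\Delta_C\rfloor)$, where $\Delta_C=-\dv\psi_C$. Suppose that $P$ is cut out by the members $i_0<\dots<i_N$ of our ordered family, and $C$ by all of them but $i_k$. Then the sign in $d_1$ is $(-1)^k$, and the restriction $\NN|_C\to\NN|_P$ is $(-1)^{N-k}\Res_P$. So up to the global sign $(-1)^N$, the map $d_1$ sends a one-form on $C$ to its residues.

We have $\deg\NN|_C=-\deg\{\Delta_C\}\leq0$. Let $\mathcal C$ be the set of one-dimensional strata with $H^0(C,\NN)\neq0$. For $C\in\mathcal C$, this space is spanned by a one-form $\eta_C$ with divisor $-\Delta_C$. Its poles are simple and are exactly the zero-dimensional strata on $C$. Moreover, $\psi_C=c_C\eta_C$ for some $c_C\in\C^*_\R$. The solutions $(g_P)$ of the linear system
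\begin{equation}\label{eq-system}
\sum_{P\in C}g_P\Res_P\eta_C=0\qquad(C\in\mathcal C)
\end{equation}
form the dual of the cokernel of $d_1$. By the residue theorem, $(1,\dots,1)$ is a solution. So it spans the space of solutions.
\end{step}

\begin{step}
Consider the equivalence relation on zero-dimensional strata generated by lying on a common curve of $\mathcal C$. The characteristic function of an equivalence class solves \eqref{eq-system}, so there is only one class. Since $\psi_P=c_C\Res_P\eta_C$ for $P\in C$, we can write $\psi_P=c\,r_P$ with a fixed $c\in\C^*_\R$ and with $r_P\in\C^*$.

For a fixed $C$, the numbers $\Res_P\eta_C/r_P$ all have the same image in $\C^*_\R$. So after rescaling $\eta_C$, we have $\Res_P\eta_C=\zeta_{C,P}r_P$ with roots of unity $\zeta_{C,P}$. By Step 2, the vector $(r_P)$ spans the space of solutions of the system $\sum_{P\in C}\zeta_{C,P}u_P=0$. This system is defined over $\Qab$. Hence $r_P/r_{P'}\in\Qab$.\qedhere
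\end{step}
\end{proof}

\section{Proof of the main theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
\setcounter{step}{0}
Let $Y\to X^\nu$ be a log resolution of $(X^\nu,\Theta)$. Its components $Y_i$ are log smooth lc forms, and their centers are the lc strata. Since $\Theta$ is effective, the divisors $A_{Y_i}$ are exceptional, so $\bigoplus\FF(Y_i)=\nu_*\OO_{X^\nu}$. By Lemma \ref{lem-strata} (1), we may replace $Y$ by a higher log resolution whenever necessary.

\begin{step}[(c)$\,\Rightarrow\,$(a)]
For each gluing point $x$, the form $(\overline{\{x\}},\beta_x)$ is lc and its centers are lc strata, by Lemma \ref{lem-pull} (1). Let $V_x$ be a log smooth model of it. Let $\GG$ consist of the $Y_i$ and the $V_x$, with the links $S_y\dashrightarrow V_x$ for $y\in\nu^{-1}(x)$. These links have dimension less than $n$.

A section of $\FF(\GG)$ over $U$ consists of $g\in\nu_*\OO_{X^\nu}(U)$ and of elements $g_x\in k(x)$, for the gluing points $x\in U$, with $g(y)=g_x$ for all $y\in\nu^{-1}(x)$. By Lemma \ref{lem-sn} (1), it comes from $\OO_X(U)$. So $\FF(\GG)=\OO_X$. Theorem \ref{gluing} gives a qlc structure extending $\phi$, with the properties (1)--(5) and with $\dim Z=n+1$.
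\end{step}

\begin{step}[The local structure at a gluing point]\label{step-local}
Lemma \ref{lem-gluingpt} shows that (a) implies (b). For the rest of the proof we assume (b).

Let $x$ be a gluing point with closure $W$. Let $h\colon Z\to U$ be a qlc structure extending $\phi$ over a neighborhood $U$ of $x$. By Lemma \ref{lem-gluingpt}, $W\cap U$ is a qlc stratum. Apply Lemma \ref{lem-down} (2) to it. We get a union $F=\sum F_j$ of components of $Z$ with
\begin{equation}\label{eq-F}
h_*\OO_F(A_F)=\OO_{W\cap U}.
\end{equation}
After shrinking $U$, every stratum of $(F,\Delta_F)$ dominates $W$.

Let $y\in\nu^{-1}(x)$. Some stratum $S$ of $Z$ is a log smooth model, over $U$, of the component of $X^\nu$ containing $y$. By Lemma \ref{lem-branch}, $\overline{\{y\}}$ is an lc center. So $S$ contains a stratum $S_y$ whose generic point maps to $y$. Then $S_y$ is a stratum of $(F,\Delta_F)$. We may assume that $Y$ dominates $S$ over $U$, so $S_y$ is also birational to a stratum of $Y$. If $(*)$ holds, then by Lemma \ref{lem-strata} (1) we can choose $S_y$ to be generically finite over $W$.
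\end{step}

\begin{step}[(b)$\,\Rightarrow\,$(c) under $(*)$]
First note that $(*)$ holds if $X$ is $S_2$, because the lc centers in question are divisors by Lemma \ref{lem-sn} (2). It holds if $(X^\nu,\Theta)$ is dlt, because a dlt pair is snc at the generic points of its lc centers.

Assume $(*)$, and choose any form $\beta$ on $W$. Write $\phi_{S_y}=\rho_y\beta$ with $\rho_y\in\C(S_y)^*_\R$. Let $k$ be an algebraic closure of $k(x)$. By generic smoothness, the fiber $(F_k,\Delta_{F_k})$ is a proper snc pair over $k$. It has positive dimension, because $W$ is not a component of $X$. The quotient $\psi=\Phi|_F/\beta$ is a global generator of $K_{F_k}+\Delta_{F_k}$, and $h^0(\OO_{F_k}(A_{F_k}))=1$ by \eqref{eq-F}.

Each $k(x)$-embedding $\iota\colon\C(S_y)\to k$ defines a zero-dimensional stratum of $F_k$, at which $\psi$ has residue $\iota(\rho_y)$. The field $k$ is abstractly isomorphic to $\C$, and any isomorphism preserves $\Qab$. So by Proposition \ref{prop-cyc}, the ratio of any two of the elements $\iota(\rho_y)$ comes from $(\Qab)^*$.

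Let $\rho$ be one of these elements. It lies in $L^*_\R$ for a finite Galois extension $L$ of $k(x)$. The map $\sigma\mapsto\sigma(\rho)/\rho$ takes values in $\C^*_\R$, on which $\Gal(L/k(x))$ acts trivially. So it is a homomorphism from a finite group to a torsion-free group, and hence is trivial. Thus $\rho\in k(x)^*_\R$. The form $\beta_x=\rho\beta$ shows that $\phi$ is cyclotomic at $x$.
\end{step}

\begin{step}\label{step-extend}
We no longer assume $(*)$. By choosing models proper over $X$, we regard each $(F_j,\Phi_{F_j})$ as a form over $[X,\omega]$. We claim that it is lc over all of $X$, and that its centers are lc strata.

Let $E$ be a prime divisor on a model of some $F_j$ with $a_E(\Phi_{F_j})\leq0$. We must show that equality holds and that the image of $E$ is an lc stratum. This is clear if $E$ dominates $W$, since the form is lc over $U$ and $W$ is an lc stratum.

Otherwise, $\ord_E$ restricts on $k(x)$ to a multiple of $\ord_Q$. Here $Q=\dv z$ is a prime divisor on a smooth affine variety $W'$ with a birational morphism $W'\to W$. Take log smooth models of all the $F_j$ which are proper over $W'$, agree with $F_j$ over the generic point, and on which the boundary and the inverse image of $Q$ together have snc support. There is a smallest $c\in\R$ such that all the forms $z^c\Phi_{F_j}$ are lc over the generic point of $Q$. For this $c$, one of them has an lc place dominating $Q$. We have
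\begin{equation}\label{eq-c}
a_E(\Phi_{F_j})+c\ord_Ez\geq0,
\end{equation}
so $c\geq0$.

Shrink $W'$ around the generic point of $Q$, so that the forms $z^c\Phi_{F_j}$ are lc over $W'$. Apply Proposition \ref{prop-snc} to them, over $W'$, linked along the components of the intersections $F_j\cap F_{j'}$. We get $h'\colon F'\to W'$. The sheaf $h'_*\OO_{F'}(A_{F'})$ is torsion-free and contains $\OO_{W'}$, and its generic stalk is $k(x)$ by \eqref{eq-F}. Its sections have no pole along $Q$, since some lc place dominates $Q$. So after shrinking $W'$ again, $h'$ is a qlc structure, and $Q$ is a qlc stratum.

Fix $y\in\nu^{-1}(x)$. The form $(S_y,z^c\phi_{S_y})$ is birational to a stratum of $F'$. By Lemmas \ref{lem-down} (1) and \ref{lem-strata} (2), it has an lc place $E'$ dominating $Q$. Thus
$$
a_{E'}(\phi_{S_y})+c\ord_{E'}z=0 .
$$
The form $\phi_{S_y}$ is lc over $X$, because it is birational to a stratum of $Y$. Hence $c=0$, and $E'$ is an lc place of $\phi_{S_y}$. By \eqref{eq-c}, $a_E(\Phi_{F_j})=0$. Finally, $E$ and $E'$ both dominate $Q$, so they have the same image in $X$, which is therefore an lc stratum.
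\end{step}

\begin{step}[(b)$\,\Rightarrow\,$(a)]
Let $\GG$ consist of the $Y_i$ and, for every gluing point $x$, of log smooth models over $X$ of the $F_j$ which dominate them over $U$. These forms are lc by Step \ref{step-extend}, and the centers of $\GG$ are the lc strata. We link the $F_j$ along the components of their pairwise intersections. We also link each $S_y\subset F$ to the stratum of $Y$ which is birational to it.

Take a section of $\FF(\GG)$ over an open set, and let $g$ be its part in $\nu_*\OO_{X^\nu}$. Let $x$ be a gluing point in this open set. By \eqref{eq-mv} and \eqref{eq-F}, the parts of the section on the $F_j$ are all equal to one element $g_x\in k(x)$. The links along the $S_y$ give $g(y)=g_x$ for all $y\in\nu^{-1}(x)$. So $\FF(\GG)=\OO_X$ by Lemma \ref{lem-sn} (1). Theorem \ref{gluing}, applied with a sufficiently large bound on the dimensions, gives a qlc structure extending $\phi$ with the properties (1)--(5).\qedhere
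\end{step}
\end{proof}

\section{Proofs of the applications}\label{sec6}

We may assume that $n=\dim X\geq1$.

\begin{proof}[Proof of Theorem \ref{thm-wlc}]
By Lemma \ref{lem-sn} (2) and Definition \ref{def-wlc}, condition (c) holds with all $\lambda_y=1$. So the first assertion follows from Theorem \ref{main}.

Assume that $(X,\Delta)$ is semi log canonical. For a gluing point $x$, we can write $\nu^{-1}(x)=\Spec k(x)[t]/(t^2-a)$ with $a\in k(x)^*$. On $\overline{\{x\}}\times\PP^1$, consider the form
$$
\psi_x=a^{1/2}\,\beta_x\wedge\frac{2\,dt}{t^2-a},\qquad a^{1/2}\in k(x)^*_\R .
$$
Over $k(x)(\sqrt a)$, it becomes $\beta_x\wedge\dlog\bigl((t-\sqrt a)/(t+\sqrt a)\bigr)$. So by Lemma \ref{lem-pull} it is lc, and its centers are lc strata. Its residue along each component of $(t^2=a)$ is the pull-back of $\beta_x$. By \eqref{eq-val}, the sections of its sheaf have no poles on the generic fiber $\PP^1_{k(x)}$, so they belong to $k(x)$.

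Apply Proposition \ref{prop-snc} to the components of a log resolution of $(X^\nu,\Theta)$ and to log smooth models of the $\psi_x$. We link the conductor divisors over $x$ with the components of $(t^2=a)$. By Lemma \ref{lem-sn} (1), the resulting sheaf is $\OO_X$. So we get a qlc structure with the properties (1)--(5) and with $\dim Z=n$.

Conversely, assume that there is a qlc structure with $\dim Z=n$. Let $x$ be a non-normal point of codimension one, with closure $W$, and let $d$ be the number of geometric branches of $X$ at $x$. Since $X$ is seminormal, $x$ is a node if $d\leq2$. So it suffices to prove this inequality.

By Lemma \ref{lem-etale}, we may pass to a splitting neighborhood. Then $x$ lies on $d$ distinct components of $X$. By Lemma \ref{lem-gluingpt}, $W$ is a qlc stratum, and we take $F$ as in Lemma \ref{lem-down} (2). Choose components $Z_1,\dots,Z_d$ of $Z$ which map onto these $d$ components of $X$. By Lemma \ref{lem-down} (1), each $Z_i\cap F$ has a component dominating $W$. Since $Z$ is snc, these are $d$ distinct components of $\Delta_F^{=1}$.

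The geometric generic fiber $C$ of $F\to W$ is a connected nodal curve with $h^0(\OO_C(A_C))=1$ and $A_C\equiv K_C+\Delta_C^{=1}+\{\Delta_C\}$. By the Riemann--Roch theorem,
$$
1\geq\deg A_C+1-p_a(C)\geq p_a(C)-1+d\geq d-1 .
$$
Thus $d\leq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-toric}]
Seminormality is necessary by Lemma \ref{lem-gluingpt}. Assume that it holds. Every orbit is isomorphic to a torus, so it has a canonical form $\dlog t_1\wedge\dots\wedge\dlog t_r$. The components of $X^\nu$ are normal toric varieties. Let $\Theta$ be the toric boundary, and let $\phi$ be given by the canonical forms of the dense orbits.

The torus acts on $\nu_*\OO_{X^\nu}/\OO_X$, so a gluing point $x$ is the generic point of an orbit $O$. Each $y\in\nu^{-1}(x)$ is the generic point of an orbit $O_y$. Up to a translation, $O_y\to O$ is an isogeny, say of degree $d_y$. On a toric resolution, some orbit maps isomorphically to $O_y$. The residue of $\phi$ along it is its canonical form, which is $1/d_y$ times the pull-back of the canonical form of $O$. So (c) holds, and Theorem \ref{main} applies.
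\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fund}]
These statements are known for every qlc pair, with qlc strata in place of lc strata. For (1), see adjunction \cite[Theorem 6.3.5 (i)]{book} and \cite{fl-db}. For (2), see \cite[Theorem 6.3.5 (ii)]{book}. For (3), see \cite[Theorem 1.1]{schemes}. For (4), see \cite[Section 6.7]{book}. So they follow from Theorem \ref{main}.
\end{proof}

We end with two examples. The first shows that Theorem \ref{main} covers $S_2$ singularities which Theorem \ref{thm-wlc} does not. The second shows that $(*)$ cannot be dropped from the implication (a)$\,\Rightarrow\,$(c).

\begin{ex}
Let $X=\Spec\{g\in\C[u,v]\mid g(t,0)=g(0,t^2)\}$. This is the seminormal $S_2$ surface obtained from $\mathbb A^2$ by pinching $\Theta=(uv=0)$ along the finite map $w=u^2+v\colon\Theta\to\mathbb A^1$. The residues of $\phi=\dlog u\wedge\dlog v$ along the two axes are $\frac12\dlog w$ and $\dlog w$. So $[X,0]$ has a qlc structure.

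However, $(X,\Delta)$ is not weakly log canonical for any $\Delta$. Log canonicity would force $\Delta=0$ near the image of the origin. The residue condition would then give $\varepsilon\in(\OO^*_{\mathbb A^2,0})_\R$ with $\varepsilon(t,0)=2\,\varepsilon(0,t^2)$. Setting $t=0$ gives $2=1$ in $\C^*_\R$, which is false.
\end{ex}

\begin{ex}\label{ex-cone}
Let $X$ be the seminormal union of two copies of the affine cone over a smooth plane cubic, joined at their vertices. Take $\Theta=0$, $\omega=0$, and the same generator $\phi$ of the canonical sheaf on both copies. Blow up the two vertices, and link the two exceptional elliptic curves by the identity. Then $\FF(\GG)=\OO_X$, so (a) holds by Theorem \ref{gluing}. Condition (c) fails, because no log resolution has a zero-dimensional stratum.
\end{ex}

\begin{thebibliography}{CKT}

\bibitem[Am1]{ambro}
F.~Ambro, Quasi-log varieties, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

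\bibitem[Am2]{ambro-toric}
F.~Ambro, On toric face rings II, arXiv:1705.02760.

\bibitem[Am3]{ambro-inj}
F.~Ambro, An injectivity theorem II, arXiv:1804.06337.

\bibitem[CKT]{ckt}
A.~Chambert-Loir, M.~Kontsevich, Y.~Tschinkel, Burnside rings and volume forms with logarithmic poles, arXiv:2301.02899.

\bibitem[EV]{ev}
H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[Fe]{ferrand}
D.~Ferrand, Conducteur, descente et pincement, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[F1]{abundance}
O.~Fujino, Abundance theorem for semi log canonical threefolds, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[F2]{slc}
O.~Fujino, Fundamental theorems for semi log canonical pairs, Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem[F3]{book}
O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35}, Mathematical Society of Japan, 2017.

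\bibitem[F4]{schemes}
O.~Fujino, On quasi-log schemes, J. Math. Soc. Japan \textbf{75} (2023), 829--856.

\bibitem[F5]{analytic}
O.~Fujino, On quasi-log structures for complex analytic spaces, arXiv:2209.11401.

\bibitem[FL1]{fl-normal}
O.~Fujino, H.~Liu, On normalization of quasi-log canonical pairs, arXiv:1711.10060.

\bibitem[FL2]{fl-db}
O.~Fujino, H.~Liu, Quasi-log canonical pairs are Du Bois, arXiv:1804.11138.

\bibitem[Ko]{kollar}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.

\bibitem[KK]{kk}
J.~Koll\'ar, S.~J.~Kov\'acs, Log canonical singularities are Du Bois, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[PS]{ps}
C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Sc]{schwede}
K.~Schwede, A simple characterization of Du Bois singularities, Compos. Math. \textbf{143} (2007), 813--828.

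\bibitem[Sz]{szabo}
E.~Szab\'o, Divisorial log terminal singularities, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\bibitem[T]{traverso}
C.~Traverso, Seminormality and Picard group, Ann. Scuola Norm. Sup. Pisa (3) \textbf{24} (1970), 585--595.

\end{thebibliography}
\end{document}
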